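\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\newcommand{\F}{\mathbb F_2}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\PML}{\mathcal{PML}}

\begin{document}

\title{Closed braids are nearly fibred after one stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni proved that a nontrivial closed 3-braid is at most one half twist
away from a fibred link. We determine what happens with more strands.
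After one Markov stabilization, every $n$-braid can be made fibred by
adding at most $n-1$ half twists. For every $n\ge4$ both numbers are
optimal: some nontrivial closed $n$-braid needs $n-1$ half twists in
every braid diagram, and without the stabilization there is no bound
at all. The last statement is proved with braid foliations, the Burau
representation modulo 2, and a quasimorphism.
\end{abstract}

\maketitle

\section{Introduction}

An oriented link in $S^3$ is {\it fibred} if its complement fibres
over the circle with a Seifert surface as the fibre. We call a braid
fibred if its closure is. A {\it half twist} in the braid group $B_n$
is a conjugate of $\sigma_1^{\pm1}$. To {\it add a half twist} to
$\beta$ is to insert a letter $\sigma_i^{\pm1}$ into some word for
$\beta$, or equivalently to multiply $\beta$ by a half twist. Let
$\fib_n(\beta)$ be the least number of half twists which must be added
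to $\beta\in B_n$ to get a fibred $n$-braid. This number depends only
on the conjugacy class of $\beta$.

Ni \cite{Ni1} classified the fibred 3-braids in order to test the
conjecture, since proved \cite{Gh,Ni2}, that knot Floer homology
detects fibredness. The classification was found independently by
Stoimenow, with the help of Hirasawa and Murasugi \cite{Sto}. Ni's
main theorem gives the following.

\begin{theorem}[Ni]
If $\beta\in B_3$ is nontrivial, then $\fib_3(\beta)\le1$.
\end{theorem}

Banfield \cite{Ba} extended this to non-split strongly quasipositive
$n$-braids, for which he proved $\fib_n(\beta)\le n-2$. An arbitrary
braid becomes positive, hence fibred \cite{Sta}, after adding enough
full twists (see also \cite{Bo}), but the number of twists depends on
the braid. It is natural to ask whether all closed $n$-braids are
nearly fibred, with a bound depending only on $n$. Our main result
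answers this question.

\begin{thm}\label{mainthm}
Let $n\ge2$.
\newline i) For every $\beta\in B_n$, the Markov stabilizations of
$\beta$ satisfy
$$\fib_{n+1}(\beta\sigma_n^{\pm1})\le n-1.$$
If $n\ge4$, there is a braid $\gamma\in B_n$ with the following two
properties.
\newline ii) The closure of $\gamma$ is a nontrivial link, and every
braid $\beta'\in B_{n'}$ with this closure, for any $n'$, satisfies
$\fib_{n'}(\beta')\ge n-1$.
\newline iii) There is $c>0$ such that $\fib_n(\gamma^N)\ge cN$ for
all $N\ge1$.
\end{thm}

Thus for $n\ge4$ neither the number of half twists nor the number of
strands in i) can be lowered. The linear growth in iii) is the fastest
possible. Since every $n$-braid is within $n-1$ half twists of one
whose closure is a knot, we get

\begin{cor}
The function $\fib_n$ is bounded on $B_n$ if and only if $n\le3$. For
$n\ge4$ it is unbounded even on the braids whose closures are knots.
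\end{cor}

Part iii) comes from a restriction on all fibred braids. Write
$e(\beta)$ for the exponent sum of $\beta$.

\begin{thm}\label{qm}
For $n\ge4$ there are a homogeneous quasimorphism
$q\colon B_n\to\mathbb R$, which is not a multiple of $e$, and a
constant $C$, such that every fibred $\beta\in B_n$ satisfies
$$|q(\beta)|\le C(|e(\beta)|+1).$$
\end{thm}

\begin{rem}
We do not classify the fibred $n$-braids for $n\ge4$. The link in ii)
has $n$ components, and we do not know whether $n-1$ is also optimal
for knots. Our proof does not give explicit values for $c$ and $C$.
\end{rem}

Section 2 constructs the fibrations needed for i), and is independent
of the rest. In Section 3 we attach lattices to braids, using the
Burau representation and a noncommutative version of it. In Section 4
we choose $\gamma$ and construct the quasimorphism. Section 5 combines
these with the braid foliation of a fibre surface to finish the
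proofs.

\section{Fibred braids with one more strand}

We will build a fibration page by page. Our model on one page is the
argument of a polynomial, as in the theory of P-fibered braids
\cite{Bo}.

\begin{notation}
Let $P(z)=z(z^n-1)$, and let $u=\frac1{2\pi}\arg P$, with values in
$\mathbb R/\mathbb Z$. Let $p_1=0$, let $p_2,\dots,p_{n+1}$ be the
other zeros of $P$ in cyclic order, and let $I_k$ be the segment from
$p_1$ to $p_k$. The map $u$ has exactly $n$ critical points, one point
$\zeta_k$ in the interior of each of $I_2,\dots,I_{n+1}$. A
circle-valued map is {\it increasing} along a simple closed curve if
its counterclockwise derivative is positive.
\end{notation}

\begin{lem}\label{nbhd}
Any union of the segments $I_k$ has arbitrarily thin regular
neighbourhoods along whose boundaries $u$ is increasing.
\end{lem}
\begin{proof}
Take small round discs about the endpoints and much thinner strips
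along the segments, and round the corners. Clearly $u$ is increasing
on the circular arcs. On the interval $(0,1)$ the function
$P'/P=1/x-nx^{n-1}/(1-x^n)$ has negative derivative. So away from the
endpoints, for small $\varepsilon>0$,
$$\frac d{dx}\arg P(x-i\varepsilon)
=\operatorname{Im}\frac{P'}P(x-i\varepsilon)>0.$$
The other sides of the strips follow by symmetry.
\end{proof}

For $2\le k\le n+1$ choose such a curve $\Gamma_k$ around
$I_2\cup\dots\cup I_k$, with radii and widths growing with $k$. Let
$\Sigma$ be the disc bounded by $\Gamma_{n+1}$, with still smaller
round discs about the $p_k$ removed, and let $\Gamma_1$ be the
boundary of the hole at $p_1$. For $2\le k\le n+1$, the part of
$\Sigma$ between $\Gamma_{k-1}$ and $\Gamma_k$ is a pair of pants
$Q_k$. The only critical point of $u$ in $Q_k$ is $\zeta_k$. We
represent elements of $B_{n+1}$ by diffeomorphisms of $\Sigma$ fixing
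$\Gamma_{n+1}$ pointwise, and elements of $B_n$ by diffeomorphisms
supported inside $\Gamma_n$.

\begin{defn}
A smooth map $\Sigma\to\mathbb R/\mathbb Z$ is {\it adapted to} $Q_k$
if it is homotopic to $u$, agrees with $u$ on $\Gamma_{n+1}$, and is
increasing along every component of $\partial\Sigma$ and of
$\partial Q_k$.
\end{defn}

For $2\le k\le n$, let $T_k$ be a Dehn twist which rotates the circles
parallel to $\Gamma_k$ in a thin annulus. Since $u$ has degree $k$ on
$\Gamma_k$, we can choose its direction so that $u\circ T_k-u$ lifts
to a real function equal to $0$ on the outer side of the annulus and
to $k$ on the inner side. For a positive multiple $K$ of $n!$, put
$$\tau_k=T_k^{nK/k}\quad(2\le k\le n),\qquad\tau_1=\tau_{n+1}=1,$$
and $m_k=\tau_{k-1}\tau_k^{-1}$ for $2\le k\le n+1$.

\begin{lem}\label{block}
Suppose $u',u''$ are adapted to $Q_k$. If the annuli are thin enough
and $K$ is large enough, there is a homotopy $U_\theta=u'+\theta g$,
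$0\le\theta\le1$, from $u'$ to $u''\circ m_k$, such that:
\newline i) each $U_\theta$ is increasing along the components of
$\partial\Sigma$;
\newline ii) at a critical point of $U_\theta$, we have $g<0$ if the
point lies in $Q_k$, and $g>0$ otherwise;
\newline iii) on $\Gamma_{n+1}$, we have $g=K$ if $k\le n$, and
$g=-(n-1)K$ if $k=n+1$.
\end{lem}
\begin{proof}
Choose the annuli supporting $m_k$ so that $u'$ and $u''$ are
increasing along all their circles. Lift $u''-u'$ to a real function
$g_0$ vanishing on $\Gamma_{n+1}$. Then $u''\circ m_k-u'$ has a lift
$g$ which, away from the annuli, equals $g_0-(n-1)K$ on $Q_k$ and
$g_0+K$ elsewhere. This gives iii). Both $u'$ and $u''\circ m_k$ are
increasing along the boundary circles and along the circles of the
annuli, and hence so is $U_\theta$. This gives i), and shows that
$U_\theta$ has no critical point in the annuli. So ii) holds once
$K>\max|g_0|$.
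\end{proof}

\begin{prop}\label{upper}
For every $\beta\in B_n$, we have
$\fib_{n+1}(\beta\sigma_n^{\pm1})\le n-1$.
\end{prop}
\begin{proof}
For $2\le k\le n$, join $p_k$ to $p_{k+1}$ by an arc in the sector
between $I_k$ and $I_{k+1}$. One of the two half twists along this
arc, which we call $h_k$, takes $I_k$ to $I_{k+1}$ up to isotopy. It
fixes $I_2,\dots,I_{k-1}$. By Lemma~\ref{nbhd}, we can represent it by
a diffeomorphism which preserves $\Gamma_{k-1}$, and takes $\Gamma_k$
to the boundary of a thin neighbourhood of
$I_2\cup\dots\cup I_{k-1}\cup I_{k+1}$ along which $u$ is increasing.
Then $u\circ h_k$ is adapted to $Q_k$, and the only critical point of
$u$ in $h_k(Q_k)$ is $\zeta_{k+1}$.

In the same way, the sector between $I_{n+1}$ and $I_2$ gives a half
twist $h_1$ taking $I_2$ to $I_{n+1}$, such that $u\circ h_1$ is
adapted to $Q_2$ and the only critical point of $u$ in $h_1(Q_2)$ is
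$\zeta_{n+1}$.

Take $n$ blocks $\Sigma\times[0,1]$, numbered $k=n+1,n,\dots,2$. On
block $k$ use the homotopy of Lemma~\ref{block} with the following
data, and with one large $K$ for all blocks.
$$\begin{array}{c|c|c|c}
k&u'&u''&G_k\\ \hline
n+1&u&u\circ\beta&h_n^{-1}\beta m_{n+1}\\
3\le k\le n&u\circ h_k&u&h_{k-1}^{-1}m_k\\
2&u\circ h_2&u\circ h_1&h_1m_2
\end{array}$$
Glue the top of block $k$ to the bottom of the cyclically next block
by $G_k$. The homotopies match, so they define a circle-valued map $U$
on the mapping torus of
$$\beta^*=G_2G_3\cdots G_{n+1}
=h_1m_2\,h_2^{-1}m_3\cdots h_{n-1}^{-1}m_n\,h_n^{-1}\beta m_{n+1}.$$

By Lemma~\ref{block}, $U$ has no critical point inside a block. On a
page where two blocks meet, $U$ is $u$ composed with a diffeomorphism,
so its critical points on that page correspond to
$\zeta_2,\dots,\zeta_{n+1}$. At each of them the two one-sided
$\theta$-derivatives have the same sign. Indeed, at the top of block
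$k\ge3$ both are negative at $\zeta_k$ and positive at the other
points. At the top of block $2$ the same holds with $\zeta_{n+1}$ in
place of $\zeta_k$. Averaging $U$ over short $\theta$-intervals
therefore gives a smooth submersion, which is still increasing along
the boundary circles of the pages. Hence it is a fibration.

For $z\in\Gamma_{n+1}$, its degree on $\{z\}\times S^1$ is
$(n-1)K-(n-1)K=0$. These circles are the meridians of the braid axis.
So the fibration extends by meridian discs over a neighbourhood of the
axis, and gives a fibration of the exterior of the closure of
$\beta^*$. It has degree one on every meridian of this link. Thus
$\beta^*$ is fibred.

Deleting the $n-1$ half twists $h_1,h_2^{-1},\dots,h_{n-1}^{-1}$ from
$\beta^*$ leaves
$$m_2\cdots m_n\,h_n^{-1}\beta\,m_{n+1}=\tau_n^{-1}(h_n^{-1}\beta)\tau_n.$$
The arc of $h_n$ crosses $\Gamma_n$ once, so we can choose the
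standard generators with $h_n^{-1}=\sigma_n^{\pm1}$. This proves the
claim for one sign. The other sign follows by taking mirror images.
\end{proof}

\section{Burau lattices}

From now on $n\ge4$ and $r=n-1$. We use the description of the Burau
representation by intersections of arcs, and borrow the terms fork and
noodle, from \cite{Bi1,Bi2}. For related uses of the degrees of Burau
matrices, see \cite{CI}.

\begin{notation}
Let $D$ be a round disc with $n$ punctures at the vertices of a
concentric regular polygon. Join the punctures to $\partial D$ by
radial {\it slits}, and let $E$ be the complement of the slits. A
{\it chord} is a straight segment between two punctures. Let
$\pi=\pi_1(D)$, with base point in $E\cap\partial D$, and let
$\phi\colon\pi\to\mathbb Z$ be the total counterclockwise winding
number.

We identify $E$ with a fixed lift to the universal cover of $D$. The
{\it height} $\eta$ is the function on the universal cover equal to
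$\phi(g)$ on $gE$. A braid $x$ acts on the universal cover by the lift
which fixes the base point. It induces an automorphism $x_*$ of $\pi$
preserving $\phi$.
\end{notation}

A {\it fork} is a lift of an embedded arc joining two distinct
punctures. A {\it noodle} is a lift of an essential embedded arc with
both ends on $\partial D$. For a fork $y$ and a noodle $f$, put
$$\langle y,f\rangle=\sum_{g\in\pi}(y\cdot gf)\,g\ \in\F[\pi],$$
where intersections are counted modulo $2$. Let $y_1,\dots,y_r\subset E$
be all but one of the sides of the polygon, and let
$f_1,\dots,f_r\subset E$ be noodles with
$\langle y_i,f_j\rangle=\delta_{ij}$. The translates of the $y_i$ form
a tree whose vertices are the lifted punctures. Replacing a fork by
the path in this tree with the same ends, we get
\begin{equation}\label{expand}
\langle y,f\rangle=\sum_j\langle y,f_j\rangle\langle y_j,f\rangle.
\end{equation}
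The same identity holds with $xy_j,xf_j$ in place of $y_j,f_j$, for
any braid $x$. So the matrices $M(x,x')=(\langle xy_i,x'f_j\rangle)$
satisfy $M(x,x)=I$ and
$$M(x,x')M(x',x'')=M(x,x''),\qquad M(bx,bx')=b_*M(x,x').$$

The ring $\F[\pi]$ is a free ideal ring, so it embeds in a skew field
$\DD$ over which every full matrix is invertible \cite[Chapter 7]{Co}.
Here a $k\times k$ matrix is full if it is not the product of a
$k\times(k-1)$ and a $(k-1)\times k$ matrix. A matrix whose
augmentation is invertible over $\F$ is full. Hence {\it the rank over
$\DD$ of a matrix with entries in $\F[\pi]$ is at least the rank of
its augmentation.}

We use two coefficient systems at once. Let $\Bbbk$ be $\F$ or $\DD$,
let $t$ be a central variable, and define a ring homomorphism
$\psi\colon\F[\pi]\to\Bbbk((t))$ by
$$\psi(g)=t^{\phi(g)}\quad\text{if }\Bbbk=\F,\qquad
\psi(g)=g\,t^{\phi(g)}\quad\text{if }\Bbbk=\DD.$$
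For $\Bbbk=\F$, the matrix $\rho(x)=\psi M(x,1)$ is the reduced Burau
matrix of $x$ modulo $2$, up to the usual choices of convention. We
write $\val$ for the $t$-adic valuation.

Let $\OO=\Bbbk[[t]]$, and let $V=\Bbbk((t))^r$ be the left vector
space of rows. A {\it lattice} is the $\OO$-span of a basis of $V$. By
row and column operations, any two lattices $\Lambda,\Lambda'$ have
bases of the form $\{\xi_i\}$ and $\{t^{\lambda_i}\xi_i\}$. The
formula
$$d(\Lambda,\Lambda')=\dim_\Bbbk(\Lambda+\Lambda')/(\Lambda\cap\Lambda')
=\sum_i|\lambda_i|$$
defines a metric on the set of lattices.

\begin{defn}
For a fork $y$, let $[y]=(\psi\langle y,f_j\rangle)_j\in V$. For a
braid $x$, let $\Lambda_x$ be the lattice spanned by
$[xy_1],\dots,[xy_r]$.
\end{defn}

The matrix $\psi M(x,x')$ expresses the basis of $\Lambda_x$ in that
of $\Lambda_{x'}$. By \eqref{expand}, each noodle $f$ defines a linear
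functional $f^*$ on $V$ with $f^*[y]=\psi\langle y,f\rangle$. Note
that $(xf_j)^*$ maps $\Lambda_x$ into $\OO$.

\begin{lem}\label{basic}
Let $x,x'\in B_n$.
\newline i) The distance $d(\Lambda_x,\Lambda_{x'})$ over $\DD$ is at
least the distance over $\F$.
\newline ii) If $a$ is the counterclockwise half twist along a chord,
then $\Lambda_{xa}\subset\Lambda_x$, with one-dimensional quotient.
\newline iii) If the closure of $\beta$ is fibred with fibre $F$, then
$d(\Lambda_x,\Lambda_{\beta x})\ge n-\chi(F)$.
\end{lem}
\begin{proof}
i) The space $(\Lambda_x+\Lambda_{x'})/\Lambda_{x'}$ is spanned over
$\Bbbk$ by the polar parts of the rows of $t^i\psi M(x,x')$, $i\ge0$.
Over $\DD$, its dimension is thus the rank of a finite matrix with
entries in $\F[\pi]$. Over $\F$, it is the rank of the augmentation of
that matrix. Add the resulting inequality to the one with $x,x'$
interchanged.

ii) Let $y\subset E$ be the chord and $p$ one of its ends. The images
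under $x$ of the $r$ chords at $p$ give a basis of $\Lambda_x$, and
likewise for $xa$. We have $ay=gy$ with $\phi(g)=1$. If $y'$ is
another chord at $p$, then $ay'$ follows $y'$ towards $p$ and
continues along $y$. Depending on the side of $y$ on which $y'$ lies,
it either crosses the slit at $p$ counterclockwise or crosses no slit.
So $ay'$ is the concatenation of $g'y'$ and $g''y$, where $\phi(g')=0$
and $\phi(g'')\in\{0,1\}$. Applying $x$, we see that the change of
basis is triangular over $\OO$. One diagonal entry has valuation $1$
and the others are units.

iii) By i) we may take $\Bbbk=\F$. The change of basis is
$A=\rho(x^{-1}\beta x)$. Let $t^{\lambda_1},\dots,t^{\lambda_r}$ be
its elementary divisors. Every minor of $A$ has valuation at least
$\sum\min(\lambda_i,0)$, and so does $\det(I-A)$. By Burau's formula
\cite[Chapter 3]{KT}, $\det(I-A)$ equals $(1+t+\dots+t^{n-1})\Delta(t)$
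up to a power of $t$, and its exponents are symmetric about
$\frac12\val\det A$. Here the Alexander polynomial $\Delta$ is the
characteristic polynomial of the monodromy, so modulo $2$ its highest
and lowest exponents differ by $1-\chi(F)$. Therefore
\[
n-\chi(F)=\val\det A-2\val\det(I-A)\le\sum|\lambda_i|.\qedhere
\]
\end{proof}

The next lemma says that a nearly geodesic path of lattices nearly
splits into an increasing part and a decreasing part.

\begin{lem}\label{split}
Let $\Lambda_0,\dots,\Lambda_s$ be lattices with
$d(\Lambda_k,\Lambda_{k+1})\le1$ and $d(\Lambda_0,\Lambda_s)\ge s-v$.
Then there is a decomposition $V=V^+\oplus V^-$, written
$\xi=\xi^++\xi^-$, such that for every $\xi\in\Lambda_k$,
$$\xi^+\in t^{-v}\Lambda_l\quad(l\ge k),\qquad
\xi^-\in t^{-v}\Lambda_l\quad(l\le k).$$
If neither of $\Lambda_0,\Lambda_s$ contains the other, then
$\Lambda_k\not\subset t^{v+1}\Lambda_l$ for all $k,l$.
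\end{lem}
\begin{proof}
Take bases $\{\xi_i\}$ of $\Lambda_0$ and $\{t^{\lambda_i}\xi_i\}$ of
$\Lambda_s$. Let $V^+$ be spanned by the $\xi_i$ with $\lambda_i\le0$,
and $V^-$ by the others. Let $I^\pm_k=\Lambda_k\cap V^\pm$, and let
$J^\pm_k$ be the projection of $\Lambda_k$ to $V^\pm$. There is an
exact sequence
$$0\to I_k^+\to\Lambda_k\to J_k^-\to0.$$
So at a step where the lattice changes, exactly one of $I^+,J^-$
changes, by one dimension and in the same direction. Call the step
{\it good} if $I^+$ grows or $J^-$ shrinks, and {\it bad} otherwise.
The number of good steps minus the number $b$ of bad steps is
$d(\Lambda_0,\Lambda_s)$. Hence $2b\le v$.

Consider
$$\epsilon_k=\dim\Lambda_k/(I_k^+\oplus I_k^-)
=\dim J_k^+/I_k^+=\dim J_k^-/I_k^-.$$
At a step where $J^-$ is unchanged, $I^-$ moves by at most one
dimension, in the same direction as $\Lambda$. At a step where $I^+$
is unchanged, the same is true of $J^+$. It follows that a good step
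does not increase $\epsilon$, and a bad step increases it by at most
one. Since $\epsilon_0=0$, we get $\epsilon_k\le b$. Thus for $k\le l$,
$$J_k^+\subset t^{-b}I_k^+\subset t^{-2b}I_l^+,\qquad
J_l^-\subset t^{-b}J_k^-\subset t^{-2b}I_k^-,$$
which is the first assertion.

Suppose $\Lambda_k\subset t^{v+1}\Lambda_l$. If $k\le l$, then
$J_l^-\subset t^{-v}\Lambda_k\subset t\Lambda_l$, so
$J_l^-\subset tJ_l^-$ and $V^-=0$. If $k\ge l$, we get $V^+=0$ in the
same way. In both cases one of $\Lambda_0,\Lambda_s$ contains the
other.
\end{proof}

\section{A pseudo-Anosov braid in the Burau kernel}

Regard the interior of $D$ as a sphere with $n+1$ cusps, with a fixed
complete hyperbolic metric in which the slits are geodesics. Let $\CC$
be its curve graph, with metric $d_\CC$ and a base vertex $c_0$. Let
$G$ be the quotient of $B_n$ by its centre. The graph $\CC$ is
hyperbolic, and the loxodromic elements of $G$ are the pseudo-Anosov
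ones \cite{MM}. The action of $G$ is cobounded, and satisfies the
condition WPD of \cite{BF}.

\begin{lem}\label{gamma}
There is a pseudo-Anosov $\gamma\in B_n$ with $\rho(\gamma)=I$ and
$e(\gamma)=0$, such that no positive power of $\gamma$ is conjugate in
$G$ to a negative power.
\end{lem}
\begin{proof}
Cooper and Long \cite{CL} proved that $\ker\rho\ne1$ for $n=4$. The
inclusion $B_4\subset B_n$ gives the same for $n\ge4$. Since
$\det\rho(x)=t^{\pm e(x)}$, the exponent sum vanishes on $\ker\rho$.
So $\ker\rho$ embeds in $G$ as an infinite normal subgroup. Such a
subgroup contains a pseudo-Anosov element \cite[Chapter 7]{Iv},
together with its conjugates, and so is not virtually cyclic.

By \cite[Section 5]{AMS}, a subgroup of $G$ which is not virtually
cyclic and contains a loxodromic WPD element also contains a
loxodromic element $\gamma$ whose maximal virtually cyclic overgroup
in $G$ is the direct product of $\langle\gamma\rangle$ and a finite
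group. An element conjugating one nonzero power of $\gamma$ to another
lies in this overgroup, and hence commutes with $\gamma$.
\end{proof}

We fix $\gamma$ from now on. The letter $C$ denotes constants which
depend only on $n$, $\gamma$ and the fixed choices above. Its value
may change from line to line.

Let $\lambda^\pm$ be the invariant measured laminations of $\gamma$,
with $\gamma\lambda^\pm=\kappa^{\pm1}\lambda^\pm$ and $\kappa>1$. The
{\it position} of a projective measured lamination $\mu\in\PML$ is
$$\pos(\mu)=\frac1{2\log\kappa}\log\frac{i(\mu,\lambda^-)}{i(\mu,\lambda^+)}
\in[-\infty,\infty].$$
This is the balance time of \cite{MM}, rescaled so that
$\pos(\gamma\mu)=\pos(\mu)+1$. It is continuous, and equals
$\pm\infty$ only at $[\lambda^\pm]$. For a braid $x$, put
$\pos(x)=\pos(xc_0)$.

\begin{lem}\label{lip}
If $i(\mu,\mu')=0$ and $\pos(\mu)$ is finite, then
$|\pos(\mu)-\pos(\mu')|\le C$. In particular, $\pos$ is Lipschitz on
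$\CC$.
\end{lem}
\begin{proof}
Otherwise, after applying powers of $\gamma$, we find such pairs with
$\pos(\mu_k)\in[0,1]$ and $|\pos(\mu_k')|\to\infty$. A limit of the
$\mu_k$ then has finite position, and has zero intersection with
$\lambda^+$ or $\lambda^-$. This is impossible.
\end{proof}

For an essential arc $\alpha$ between cusps, let $c(\alpha)$ be an
essential curve in the boundary of a regular neighbourhood of $\alpha$
and its cusps. Disjoint arcs give curves at bounded distance in $\CC$.

For a fork $y$, let $\lo(y)$ be the minimum of the height $\eta$ on
the geodesic with the same ends. For a noodle $f$, let $\hi(f)$ be the
corresponding maximum. An element $g$ occurs in $\langle y,f\rangle$
exactly when the geodesics $y$ and $gf$ cross. If they cross at $z$,
then $\phi(g)=\eta(z)-\eta(g^{-1}z)$. Hence
\begin{equation}\label{lower}
\val\psi\langle y,f\rangle\ge\lo(y)-\hi(f).
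\end{equation}
Put $\lo(x)=\min_i\lo(xy_i)$ and $\hi(x)=\max_j\hi(xf_j)$. Then
$\lo(1)=\hi(1)=0$, and for both coefficient systems
\begin{equation}\label{contain}
\Lambda_x\subset t^{\lo(x)-\hi(x')}\Lambda_{x'}.
\end{equation}
Over $\DD$ there is no cancellation, and \eqref{lower} is nearly sharp
when the positions are far apart.

\begin{lem}\label{cross}
Let $\Bbbk=\DD$. There is a constant $R$ such that for every $H>0$
there is an integer $\ell\ge0$ with the following property. If
$\pos(x),\pos(x')\in[0,H]$ differ by at least $R$, and $y=xy_i$,
$f=x'f_j$, then
$$\val\psi\langle y,f\rangle\le\lo(y)-\hi(f)+\ell.$$
\end{lem}
\begin{proof}
Fix $R$ and $H$, and suppose that there are counterexamples
$y^{(k)},f^{(k)}$ with $\ell\to\infty$. We will bound $R$
independently of $H$. Straighten the arcs, and choose points on them
where $\lo(y^{(k)})$ and $\hi(f^{(k)})$ are attained. A simple
geodesic which enters a small cusp neighbourhood runs straight out of
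the cusp, crossing no slit there. So these points can be chosen to
project to a fixed compact set. After passing to a subsequence, the
projected arcs, based at these points, converge to complete simple
geodesics $\alpha$ and $\alpha'$.

Suppose that $\alpha$ crosses $\alpha'$. Then for large $k$ the
projected arcs cross within bounded distance, along both arcs, of the
chosen points. The height changes by a bounded amount over this
distance. So $\langle y^{(k)},f^{(k)}\rangle$ contains an element $g$
for which $\phi(g)-\lo(y^{(k)})+\hi(f^{(k)})$ is bounded. As $\F[\pi]$
embeds in $\DD$, the valuation of $\psi\langle y^{(k)},f^{(k)}\rangle$
is at most $\phi(g)$. This contradicts $\ell\to\infty$.

So $\alpha$ does not cross $\alpha'$. If $\alpha$ is not an arc
between cusps, define $c(\alpha)$ to be a compactly supported measured
lamination in the closure of $\alpha$, and likewise for $\alpha'$. We
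may assume that the curves associated to the projections of $y^{(k)}$
and $f^{(k)}$ converge in $\PML$, to $\nu$ and $\nu'$. Their positions
are finite and differ by at least $R-C$. The lamination $\nu$ does not
cross $\alpha$, because a crossing would persist for large $k$. So
$i(\nu,c(\alpha))=0$, and similarly $i(\nu',c(\alpha'))=0$. If both
$\alpha,\alpha'$ are arcs between cusps, then
$d_\CC(c(\alpha),c(\alpha'))\le C$. Otherwise
$i(c(\alpha),c(\alpha'))=0$. Lemma~\ref{lip} now gives
$|\pos(\nu)-\pos(\nu')|\le C$, hence $R\le C$.
\end{proof}

The quasimorphism we need is a counting quasimorphism of Fujiwara, as
used by Bestvina and Fujiwara \cite{BF}.

\begin{lem}\label{count}
For every $m$ there is a quasimorphism $q_0\colon B_n\to\mathbb Z$
such that:
\newline i) the homogenization of $q_0$ is positive on $\gamma$;
\newline ii) $|q_0(\beta)|\le d_\CC(c_0,\beta c_0)$ for all $\beta$;
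\newline iii) if $q_0(\beta)\ne0$, then $|\pos(b)-\pos(b\beta)|>m$ for
some $b\in B_n$.
\end{lem}
\begin{proof}
Let $w$ be a geodesic from $c_0$ to $\gamma^ac_0$, with $a$ large.
Since the orbit of $c_0$ under $\gamma$ is a quasi-geodesic, there is
an integer $W>0$, independent of $a$, with
$d_\CC(c_0,\gamma^{ak}c_0)\ge k(|w|-W+1)$ for all $k>0$. For a path
$\alpha$, let $|\alpha|_w$ be the maximal number of non-overlapping
translates of $w$ in $\alpha$. Put
$$c_w(\beta)=d_\CC(c_0,\beta c_0)-\min_\alpha\big(|\alpha|-W|\alpha|_w\big),
\qquad q_0=c_w-c_{w^{-1}},$$
where $\alpha$ runs over the paths from $c_0$ to $\beta c_0$. Assume
$|w|\ge2W$. Then $q_0$ is a quasimorphism, and the minimizing paths
are $(2,4W)$-quasi-geodesics \cite[Lemma 3 and Proposition 4]{BF}.
Both $c_w(\beta)$ and $c_{w^{-1}}(\beta)$ lie between $0$ and
$d_\CC(c_0,\beta c_0)$, which gives ii).

For i) we follow \cite[Proposition 5]{BF}. Concatenating $k$
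translates of $w$ gives $c_w(\gamma^{ak})\ge k$. If $a$ is large, then
$c_{w^{-1}}(\gamma^{ak})=0$ for all $k>0$. For otherwise arbitrarily
long segments of the quasi-axis of $\gamma$ could be translated
uniformly close to it with the opposite orientation. By
\cite[Proposition 6(4)]{BF}, this would contradict Lemma~\ref{gamma}.

If $q_0(\beta)\ne0$, some minimizing path contains a translate of
$w^{\pm1}$. So for some $b$ there is a $(2,4W)$-quasi-geodesic which
visits $c,c_0,\gamma^ac_0,c'$ in this order, where
$\{c,c'\}=\{bc_0,b\beta c_0\}$. We claim that there is $a_0$ such that
$\pos(c)\le a_0$ for every such quasi-geodesic with $a\ge a_0$. If
not, there are examples with $a\to\infty$ and $\pos(c)\to\infty$. Then
both $c$ and $\gamma^ac_0$ converge to $[\lambda^+]$ in $\PML$. By
Klarreich \cite{Kl}, curves converging in $\PML$ to a minimal filling
lamination converge to the corresponding point of the Gromov boundary
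of $\CC$. So the Gromov product of $c$ and $\gamma^ac_0$ at $c_0$
tends to infinity. This is impossible, since a uniform quasi-geodesic
between them passes through $c_0$. The same argument gives
$\pos(c')\ge a-a_0$, after enlarging $a_0$. Now iii) holds if
$a>m+2a_0$.
\end{proof}

\section{Proof of the main theorem}

We first turn a fibre surface into two paths in $B_n$. One moves
slowly in the curve graph, and the other is nearly geodesic in the
space of lattices. The count of saddles at a vertex used below is a
standard device for braid foliations; compare \cite{It}.

\begin{lem}\label{paths}
Suppose the closure of $\beta\in B_n$ is fibred with fibre $F$. Then
there are integers $v\ge n$ and $s=v-\chi(F)$, and braids
$x_0,\dots,x_s=\beta x_0$ and $z_0,\dots,z_s=\beta z_0$, such that:
\newline i) $d_\CC(x_kc_0,x_lc_0)\le C(|k-l|/v+1)$ for all $k,l$;
\newline ii) $z_k^{-1}z_{k+1}$ is trivial or is a half twist along a
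chord;
\newline iii) every $g\in\pi$ occurring in $M(x_k,z_k)$ or
$M(z_k,x_k)$ has $|\phi(g)|\le Cv$.
\end{lem}
\begin{proof}
The link is non-split and $F$ is incompressible. By the theory of
Bennequin and Birman--Menasco \cite[Theorem 1.1]{BiF}, we may assume
the following. The braid axis meets $F$ transversely in $v$ points,
called vertices. The surface is tangent to the pages at $s$ saddles,
on distinct pages. Every other page meets $F$ in $n$ {\it a-arcs},
which join vertices to the punctures, and in some {\it b-arcs}, which
join two vertices and have punctures on both sides. By
Poincar\'e--Hopf, $\chi(F)=v-s$.

Identify the pages with a smaller concentric disc $D'\subset D$
containing the punctures, so that the vertices are fixed points of
$\partial D'$. Going once around the axis, in the appropriate
direction, we see oriented arc systems $A_0,\dots,A_s=\beta A_0$. Up
to isotopy, each is obtained from the preceding one by an oriented
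band surgery.

Call a {\it cut system} a set of $n$ disjoint arcs joining the outer
ends of the slits to the punctures. Up to isotopy, every cut system is
the image of the slits under a unique braid. Extend the a-arcs of
$A_k$ across the collar $D\setminus D'$ to a cut system, in a way that
depends only on their set of endpoints. Let $x_k$ be the corresponding
braid.

The signs of the vertices add up to $n$. By repeatedly pairing
adjacent vertices of opposite signs, join all but $n$ of them in pairs
by disjoint arcs in the collar. Join the remaining $n$ vertices, which
are positive, to the outer ends of the slits, disjointly from these
arcs. Adding this fixed pattern to $A_k$ gives an oriented
$1$-manifold consisting of a cut system and some circles. Let $z_k$ be
the braid of this cut system. In both constructions, we choose each
arc in the collar to meet a generic radial segment at most once.

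We prove i). A saddle involves at most four vertices. So some vertex
is involved in at most $4|k-l|/v$ of the saddles between $A_k$ and
$A_l$. The arc at this vertex is always essential. It changes only at
those saddles, each time to an arc which can be made disjoint from it.
In $A_k$ it is disjoint from or equal to each a-arc, so its associated
curve is at bounded distance from $x_kc_0$. The same holds in $A_l$,
and i) follows.

We prove ii). The circles are disjoint from a cut system, so they
bound discs in its complement. Hence a surgery which involves or
creates a circle does not change the isotopy class of the cut system.
Any other surgery joins two different arcs of the cut system. After
applying $z_k^{-1}$, its band lies in the disc $E$, and joins either
the left sides or the right sides of two slits. The result is the
image of the slits under one of the two half twists along the chord
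between their punctures.

We prove iii). The function $\eta\circ x_k^{-1}-\eta\circ z_k^{-1}$
descends to $D$, vanishes along $\partial D$, and jumps by $\pm1$
across the arcs of the two cut systems. Following radial segments, we
see that it is bounded by $v+n$ on the collar. In $D'$ the jumps
across the a-arcs cancel, and there are fewer than $v$ b-arcs. So the
function is bounded by $3v$ everywhere. At a point of
$x_ky_i\cap g\,z_kf_j$ its value is $-\phi(g)$, and at a point of
$z_ky_i\cap g\,x_kf_j$ it is $\phi(g)$.
\end{proof}

The conclusions of Lemma~\ref{paths} are preserved if we multiply all
$x_k$ and $z_k$ on the left by a braid $b$, and replace $\beta$ by
$b\beta b^{-1}$.

The next proposition is the main step. Its first half plays the role
that strong contraction of pseudo-Anosov axes \cite{CW} plays for the
Garside metric.

\begin{prop}\label{short}
There is a constant $m_0$ with the following property. For any fibred
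$\beta$ and any paths as in Lemma~\ref{paths} with $s>|e(\beta)|+v$,
the numbers $\pos(x_0),\dots,\pos(x_s)$ lie in an interval of length
$m_0$.
\end{prop}
\begin{proof}
By Lemma~\ref{basic}, for both coefficient systems we have
$d(\Lambda_{z_k},\Lambda_{z_{k+1}})\le1$ and
$d(\Lambda_{z_0},\Lambda_{z_s})\ge s-v$. The triangle inequality gives
\begin{equation}\label{geod}
d(\Lambda_{z_k},\Lambda_{z_l})\ge|k-l|-v.
\end{equation}
If one of $\Lambda_{z_0},\Lambda_{z_s}$ contained the other, their
distance would be $|e(\beta)|$ by Lemma~\ref{basic}~ii), and this is
less than $s-v$. So both assertions of Lemma~\ref{split} apply. By
Lemma~\ref{paths}~iii), we have
$t^{Cv}\Lambda_{x_k}\subset\Lambda_{z_k}\subset t^{-Cv}\Lambda_{x_k}$.
Hence there is an integer constant $C_1$ such that
\begin{equation}\label{nonest}
\Lambda_{x_k}\not\subset t^{C_1v}\Lambda_{x_l}\quad\text{for all }k,l,
\end{equation}
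and such that every $\xi\in\Lambda_{x_k}$ satisfies
\begin{equation}\label{pm}
\xi^+\in t^{-C_1v}\Lambda_{x_l}\quad(l\ge k),\qquad
\xi^-\in t^{-C_1v}\Lambda_{x_l}\quad(l\le k).
\end{equation}

\smallskip
\noindent{\bf Claim.} {\it There are constants $H$ and $C_2$ such
that, if the numbers $\pos(x_k)$ include a value $\le0$ and a value
$\ge H$, then for some $k$,}
$$\pos(x_k)\in[0,H]\quad\text{\it and}\quad\hi(x_k)-\lo(x_k)\le C_2v.$$

To prove the claim we work over $\DD$. Consecutive positions differ by
a bounded amount, by Lemma~\ref{paths}~i) and Lemma~\ref{lip}. So for
a suitable constant $H$ there are $2r+3$ indices $k$ whose positions
lie in $[0,H]$ and are pairwise at least $R$ apart. Let $\ell$ be
given by Lemma~\ref{cross} for this $H$, and put
$$w=C_1v+(r+1)\ell+1.$$
It suffices to show that $\hi(x_k)-\lo(x_k)<2w+C_1v$ for one of these
indices. Suppose not.

Let $h_0=\max_k\lo(x_k)$. By \eqref{contain} and \eqref{nonest}, we
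have $\hi(x_k)\ge h_0-C_1v$ for every $k$. So each of our $2r+3$
intervals $[\lo(x_k),\hi(x_k)]$ contains either $[h_0,h_0+w]$ or
$[h_0-C_1v-w,h_0-C_1v]$. Hence there are $r+2$ of the indices, say
$k_0<\dots<k_{r+1}$, whose intervals contain a common interval
$[h,h+w]$ with $h\in\mathbb Z$.

For each $a$, choose a fork $y^a$ among the $x_{k_a}y_i$ with
$\lo(y^a)=\lo(x_{k_a})$, and a noodle $f^a$ among the $x_{k_a}f_j$
with $\hi(f^a)=\hi(x_{k_a})$. Put
$$\xi_a=t^{h-\lo(y^a)}[y^a],\qquad\omega_a=t^{\hi(f^a)-h-w}(f^a)^*.$$
Both exponents are nonnegative. So $\xi_a\in\Lambda_{x_{k_a}}$, and
$\omega_a$ maps $\Lambda_{x_{k_a}}$ into $\OO$. By \eqref{lower} and
Lemma~\ref{cross},
$$0\le\val\big(t^w\omega_b(\xi_a)\big)\le\ell\qquad(a\ne b).$$
Consider the square matrix
$$T=\big(t^w\omega_b(\xi_a^-)\big)_{0\le a\le r,\ 1\le b\le r+1}.$$
By \eqref{pm}, modulo $t^{(r+1)\ell+1}\OO$ its $(a,b)$ entry is $0$ if
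$b\le a$, and is $t^w\omega_b(\xi_a)$ if $b>a$. Thus $T$ is congruent
to an upper triangular matrix $T_1$ over $\OO$, whose $r+1$ diagonal
entries have valuation at most $\ell$. By back substitution, the
entries of $T_1^{-1}$ have valuation at least $-(r+1)\ell$. So
$T_1^{-1}T\equiv I$ modulo $t$, and $T$ is invertible. But the rows of
$T$ are linearly dependent, since the $r+1$ vectors
$\xi_0^-,\dots,\xi_r^-$ lie in the $r$-dimensional space $V$. This
contradiction proves the claim.

\smallskip
Now suppose that two of the positions differ by at least $m+H+1$,
where $m$ is a positive integer. After multiplying by a power of
$\gamma$, the positions include a value $\le0$ and a value $\ge m+H$.
Apply the claim to our paths, and to their translates by
$\gamma^{-m}$. We get indices $k,l$ with
$$\pos(x_l)-\pos(x_k)\ge m-H,$$
such that $\hi-\lo\le C_2v$ at both $x_k$ and $\gamma^{-m}x_l$.

From here on we work over $\F$. Since $\rho(\gamma)=I$, we have
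$\Lambda_{\gamma^{-m}x_l}=\Lambda_{x_l}$. By \eqref{contain}, there
are integers $a,a'$ with
$$t^{a+C_2v}\OO^r\subset\Lambda_{x_k}\subset t^a\OO^r,\qquad
t^{a'+C_2v}\OO^r\subset\Lambda_{x_l}\subset t^{a'}\OO^r.$$
By \eqref{nonest}, $|a-a'|\le(C_1+C_2)v$. It follows that
$d(\Lambda_{z_k},\Lambda_{z_l})\le Cv$, and so $|k-l|\le Cv$ by
\eqref{geod}. Now Lemma~\ref{paths}~i) gives
$d_\CC(x_kc_0,x_lc_0)\le C$, and Lemma~\ref{lip} gives $m-H\le C$.
None of the constants depends on $m$ or $\beta$, so $m$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qm}]
Let $q_0$ be given by Lemma~\ref{count} with $m=m_0$, and let $q$ be
its homogenization. Since $q(\gamma)>0$ and $e(\gamma)=0$, it is not a
multiple of $e$. It is invariant under conjugation, and $q-q_0$ is
bounded.

Let $\beta$ be fibred. After conjugating $\beta$, we may assume that
$x_0=1$ and $x_s=\beta$ in Lemma~\ref{paths}. If $s\le|e(\beta)|+v$,
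then
$$|q_0(\beta)|\le d_\CC(c_0,\beta c_0)\le C(s/v+1)\le C(|e(\beta)|+2).$$
Otherwise, apply Proposition~\ref{short} to all left translates of the
paths. It gives $|\pos(b)-\pos(b\beta)|\le m_0$ for every $b\in B_n$,
and so $q_0(\beta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Part i) is Proposition~\ref{upper}. For the other parts, take $\gamma$
from Lemma~\ref{gamma}.

For a braid $\beta'$ on any number of strands, the nullity of
$I-\rho(\beta')$ over $\F(t)$ is the rank of the Alexander module
modulo $2$ of its closure. So it is a link invariant, and it vanishes
for fibred links. Adding a half twist changes $\rho(\beta')$ by a
matrix of rank one, and hence changes the nullity by at most one. For
$\gamma$, and for all its powers, the nullity is $n-1$. This gives the
inequality in ii).

If the closure of $\gamma$ were a trivial link, it would have $n$
components, by the value of the nullity. Its group is the quotient of
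$\pi$ by the relations $\gamma_*(g)=g$, and would be free of rank $n$.
Since $\pi$ is Hopfian, $\gamma_*$ would be the identity, and so
$\gamma=1$. This is false, and ii) follows.

Finally, suppose that $\beta=\gamma^Nh_1\cdots h_k$ is fibred, where
the $h_i$ are half twists. Then $|e(\beta)|\le k$. Since $q$ is a
quasimorphism and takes at most two values on half twists, we have
$q(\beta)\ge Nq(\gamma)-Ck$. Theorem~\ref{qm} gives
$Nq(\gamma)\le C(k+1)$. We have seen that $k\ge n-1\ge1$, so $k\ge cN$
for some $c>0$ independent of $N$. This proves iii).
\end{proof}

\end{document}
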